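# Field algebras without sections or continuous isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact group, or a compact group bundle, act on a unital C\*-algebra $B$ with fixed-point algebra $A$ and centre $C(\Omega)$. Vasselli showed that $B$ is induced from a quotient "field algebra" which inherits minimality of the relative commutant of $A$. He assumed that the orbit map of $\Omega$ has a continuous section, together with conditions that force the stabilizers to vary continuously. For separable $B$ we remove both assumptions, using a Baire-generic minimal closed transversal in place of the section. A genuine section can be used if the orbit space is totally disconnected, or, for group actions, if a section exists and the stabilizers are connected. We determine exactly which compact metrizable $G$-spaces admit a suitable section for every separable $B$. We also show that the unconditional statement for Lie groups in Vasselli's paper is false.

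## 1. Introduction

### Setting

We use the setting of [V1]. A *system* consists of the following data.

* A compact Hausdorff group bundle $p:\mathcal G\to X$ with fibres $G_x$. The normalized Haar measures $\mu_x$ are assumed to form a *Haar system*: $x\mapsto\int\varphi\,d\mu_x$ is continuous for $\varphi\in C(\mathcal G)$. This is the invariant $C(X)$-functional of [V1], normalized.
* A unital C\*-algebra $B$ with a unital inclusion $C(X)\subseteq Z(B)$, and fibre maps $b\mapsto b_x\in B_x$.
* Strongly continuous actions $\alpha$ of $G_x$ on $B_x$ such that, for all $b,b'\in B$,
$$g\longmapsto\|\alpha_g(b_{p(g)})-b'_{p(g)}\|\quad\text{is upper semicontinuous (u.s.c.) on }\mathcal G.\tag{1}$$

Let $A$ be the fixed-point algebra. As in [V1], we normalize $X$ so that $A\cap Z(B)=C(X)$. An *ordinary action* of a compact group $G$ is the case $\mathcal G=X\times G$. The system is *minimal* if $A'\cap B=Z(B)\vee Z(A)$.

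Write $Z(B)=C(\Omega)$. Then $\mathcal G$ acts on $\Omega$, and its orbits are the fibres $\Omega_x$ of the projection $q:\Omega\to X$ (see §2). Let $H_\omega$ be the stabilizer of $\omega$, and let $S$ be the space of continuous sections of $q$, with the uniform topology.

A *transversal* is a closed set $Y\subseteq\Omega$ with $q(Y)=X$. We put $Y_x=Y\cap\Omega_x$. A transversal determines a quotient and a compact groupoid acting on it:
$$\eta_Y:B\to F_Y=B/C_0(\Omega\setminus Y)B,\qquad \mathcal H_Y=\{(h,y)\in\mathcal G\times_XY: hy\in Y\}.$$
We identify $s\in S$ with the transversal $s(X)$. Then $\mathcal H_s$ is the group bundle with fibres $H_{s(x)}$.

Call $Y$ **good** if
$$\eta_Y(A)'\cap F_Y=\eta_Y(A'\cap B).$$
For a section of a minimal system, this is the field algebra relation $\eta_s(A)'\cap F_s=\eta_s(Z(A))$.

### Known results

Doplicher and Roberts [DR] treated the case $Z(A)=\mathbb C$, $A'\cap B=Z(B)$. The best general result I know is the following.

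> **Theorem** (Vasselli [V1, Thm. 6.1, Prop. 6.4]). Let $s\in S$. Then $\Omega\cong\mathcal H_s\backslash\mathcal G$, the algebra $B$ is induced from $(F_s,\mathcal H_s)$, and $\eta_s$ maps $A$ isomorphically onto $F_s^{\mathcal H_s}$. Suppose also that the system is minimal, and that either $\mathcal H_s$ has a Haar system or $\mathcal G\to\Omega$ has local sections. Then $s$ is good.

Each of the last two hypotheses forces $\mathcal H_s\to X$ to be open (see §4). We call this *continuous isotropy*. It already fails for rotations of a disc. Theorem 6.2 of [V1] asserts that no such hypothesis is needed for compact Lie groups, but §3 gives counterexamples.

Related work includes the application of Vasselli's theorem to endomorphisms in [V2] and the Hilbert C\*-systems of [BL]. Echterhoff and Emerson [EE, §2] describe fixed-point algebras over a section for trivial fields, without treating relative commutants. In general even centres do not lift from quotients; see [Ve, TVW].

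### New results

A *quasi-section* is a transversal that is minimal under inclusion. Sections are quasi-sections, and quasi-sections always exist by Zorn's lemma. "Generic" means "outside a meagre set".

**Theorem A.** Let $(B,\mathcal G)$ be any system.

1. For every transversal $Y$, the algebra $B$ is induced from $(F_Y,\mathcal H_Y)$, and $\eta_Y$ maps $A$ isomorphically onto $F_Y^{\mathcal H_Y}$. The fixed-point algebra of the group bundle $(H_y)_{y\in Y}$ is $A_Y:=C(Y)\vee\eta_Y(A)$.
2. $Y$ is good if and only if the fibres of $\eta_Y(A)'\cap F_Y$ are $\mathcal H_Y$-invariant. This holds for every section with continuous isotropy.
3. Let $B$ be separable. The quasi-sections form a nonempty Polish space in the Hausdorff metric topology. Each of them has exactly one point over every point of a dense $G_\delta$ subset of $X$. **A generic quasi-section $Y$ is good and satisfies $Z(F_Y)=C(Y)$.**

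Parts 1 and 2 extend Vasselli's theorem by fairly direct arguments. The main new assertion is part 3. It gives, for every separable minimal system, a quotient with
$$F_Y^{\mathcal H_Y}=\eta_Y(A),\qquad \eta_Y(A)'\cap F_Y=C(Y)\vee\eta_Y(Z(A))=Z(A_Y).$$
So no section and no condition on stabilizers is needed, provided $X$ is replaced by its almost one-to-one extension $Y$. Example 2 shows that this replacement cannot be avoided in general. The next theorem gives cases where it can.

**Theorem B.** Let $B$ be separable. Let $\Sigma\subseteq S$ be closed, and suppose that $\mathrm{ev}:\Sigma\times X\to\Omega$, $(s,x)\mapsto s(x)$, is open. Then a generic $s\in\Sigma$ is good and satisfies $Z(F_s)=C(X)$. One may take $\Sigma=S$ in each of the following cases.

1. $X$ is totally disconnected. In this case $S\ne\emptyset$.
2. The action is an ordinary action of a compact metrizable group $G$ with connected stabilizers. More generally, it suffices that
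$$H_\omega=H_\omega^\circ K\quad\text{whenever }\omega_n\to\omega\text{ and }H_{\omega_n}\to K\text{ in the Hausdorff metric},\tag{2}$$
where $H_\omega^\circ$ is the identity component.

If $G$ is a connected Lie group, the stabilizers are connected and $\dim X\le1$, then $S\neq\emptyset$.

The openness condition is the exact obstruction. Fix a compact metrizable group $G$ and a compact metrizable $G$-space $\Omega$. A *system over $\Omega$* is an ordinary action with $Z(B)=C(\Omega)$ equivariantly.

**Theorem C.** There is a largest closed set $S_*\subseteq S$, possibly empty, for which $\mathrm{ev}:S_*\times X\to\Omega$ is open. There is a separable type I system over $\Omega$ with $A'\cap B=Z(B)$ whose good sections all lie in $S_*$. Moreover:

1. Every separable system over $\Omega$ has a good section if and only if $S_*\ne\emptyset$.
2. Good sections are dense in $S$ for every separable system over $\Omega$ if and only if $S_*=S$.
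3. A given section is good for every separable system over $\Omega$ if and only if it has continuous isotropy.

These equivalences remain true if only minimal systems are considered.

**Corollary D.** Let a compact Lie group act smoothly on a closed manifold $\Omega$, with $S\neq\emptyset$. Every separable system over $\Omega$ has a good section if and only if all orbits of all slice representations are connected.

Separability cannot be dropped from Theorem A(3) or Theorem B; see the end of §7.

## 2. Preliminaries

Regard $B$ as a $C(\Omega)$-algebra, with fibre maps $b\mapsto b(\omega)\in B(\omega)$. For a subset $M$ of $B$ or $F_Y$, put $M(\omega)=\{m(\omega):m\in M\}$. We use the following standard facts [W, App. C].

The function $\omega\mapsto\|b(\omega)\|$ is u.s.c., and its supremum is $\|b\|$. Let $\pi:P\to\Omega$ be a continuous map from a compact Hausdorff space. A family $\Phi(z)\in B(\pi z)$ is called *continuous* if $z\mapsto\|\Phi(z)-b(\pi z)\|$ is u.s.c. for every $b\in B$. Equivalently, for each point and each $\varepsilon>0$, some $b\circ\pi$ is within $\varepsilon$ of $\Phi$ near that point. Continuous families form a C\*-algebra, which is $F_Y$ when $P=Y$. Partitions of unity give:

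**Gluing.** If $M\subseteq F_Y$ is a closed $C(Y)$-submodule, $f\in F_Y$, and $f(y)\in M(y)$ for all $y$, then $f\in M$.

Since continuous maps between compact Hausdorff spaces are closed, we also have:

**Descent.** If $m:P\to\Omega$ is a continuous surjection and $\varphi\circ m$ is u.s.c., then $\varphi$ is u.s.c.

### Averaging

By (1) and a partition of unity on $\mathcal G$, the map $g\mapsto\alpha_g(b_{p(g)})$ is a uniform limit of finite sums $\sum_i\psi_i(g)(b_i)_{p(g)}$ with $\psi_i\in C(\mathcal G)$. Hence, for $\varphi\in C(\mathcal G)$,
$$(\varphi*b)_x=\int_{G_x}\varphi(g)\,\alpha_g(b_x)\,d\mu_x(g)$$
defines an element of $B$. This operation preserves $Z(B)$ and $A'\cap B$. Letting $\varphi\,d\mu_x$ approach a point mass shows that the images of these two algebras in $B_x$ are $G_x$-invariant.

In particular $G_x$ acts on $\Omega_x$. Applying (1) to central elements shows that the action of $\mathcal G$ on $\Omega$ is continuous. The map $b\mapsto 1*b$ shows that $A\to B_x^{G_x}$ is onto. It sends $C(\Omega)$ into $C(X)$, so invariant functions on $\Omega_x$ are constant. Thus $G_x$ is transitive on $\Omega_x$.

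For $\varphi\geq0$ and $0\le c\in C(\Omega)$ we have
$$p(\{\varphi>0\})=\Big\{x:\int\varphi\,d\mu_x>0\Big\},\qquad q(\{c>0\})=\{1*c>0\}.$$
So **$p$ and $q$ are open**.

Each $g\in G_{q(\omega)}$ induces an isomorphism $B(\omega)\to B(g\omega)$, written $\xi\mapsto g\xi$. An element $b$ lies in $A$ exactly when $g\,b(\omega)=b(g\omega)$ for all $g,\omega$.

### Selection

A *field* $E$ is a family of closed linear subspaces $E(\omega)\subseteq B(\omega)$, with no regularity assumed. It is *invariant* if $gE(\omega)=E(g\omega)$. Given $E$, put
$$\delta_b(\omega)=\operatorname{dist}(b(\omega),E(\omega)).$$
The next lemma is Michael's selection argument [M1], adapted to this setting.

**Lemma 1.** Let $M\subseteq B$ be a C\*-subalgebra. Suppose that $E(\omega)$ commutes with $M(\omega)$ for all $\omega$, and that $\delta_b$ is u.s.c. for all $b\in B$. Then $E(\omega)\subseteq(M'\cap B)(\omega)$ for all $\omega$.

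*Proof.* Suppose $\sup\delta_b<\varepsilon$. For each $\omega$ choose $b_\omega\in B$ with $b_\omega(\omega)\in E(\omega)$ and $\|b_\omega(\omega)-b(\omega)\|<\varepsilon$. On a neighbourhood of $\omega$ we have $\|b_\omega(\cdot)-b(\cdot)\|<\varepsilon$ and $\delta_{b_\omega}<\varepsilon/3$. A partition of unity gives $b'$ with $\|b-b'\|\le\varepsilon$ and $\sup\delta_{b'}<\varepsilon/2$. Iterating, we obtain $b_\infty$ with $\|b-b_\infty\|\le2\varepsilon$ and $\delta_{b_\infty}=0$. Then $b_\infty\in M'\cap B$.

Given $\xi\in E(\omega)$ and $\varepsilon>0$, multiply a lift of $\xi$ by a cutoff function to obtain $b$ with $b(\omega)=\xi$ and $\sup\delta_b<\varepsilon$. So $\xi$ is within $2\varepsilon$ of $(M'\cap B)(\omega)$, which is closed. ∎

## 3. Two examples

Let $G\subseteq U(2)$ be a closed group acting on $M_2$ by conjugation. Let $\Lambda$ be an orbit of traceless self-adjoint unitaries. Put
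$$\Omega=\{tu:0\le t\le1,\ u\in\Lambda\},\qquad B=C(\Omega,M_2),\qquad(\alpha_gb)(v)=g\,b(g^*vg)\,g^*.$$
Then $X=[0,1]$. We consider two choices:

* $G=SU(2)$, with $\Lambda$ the sphere of all traceless self-adjoint unitaries;
* $G=S_3\subset O(2)$, with $\Lambda$ the set of its three reflections.

In both cases $A(v)=\operatorname{span}(1,v)$. Indeed, $a(v)$ commutes with the stabilizer of $v$ for $a\in A$, and the function $v\mapsto v$ lies in $A$. In particular $A$ is commutative.

Let $b\in A'\cap B$. For $t>0$ we have $b(tu)\in\operatorname{span}(1,u)$. By continuity $b(0)$ commutes with all of $\Lambda$, so it is scalar. Gluing gives $A'\cap B=C(\Omega)\vee A$. **Both systems are therefore minimal.**

The sections are $s(t)=t\,u(t)$, where $u:(0,1]\to\Lambda$ is continuous. An element $f\in F_s=C([0,1],M_2)$ commutes with $\eta_s(A)$ exactly when $f(t)\in\operatorname{span}(1,u(t))$ for $t>0$. By gluing, such an $f$ lies in $\eta_s(A'\cap B)=\eta_s(A)$ exactly when $f(0)$ is scalar.

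**Example 1** ($G=SU(2)$). *A section is good if and only if it is not differentiable at $0$.*

If $u$ has a limit at $0$, then $f=u$ shows that $s$ is not good. Otherwise the cluster set of $u$ at $0$ is connected and has more than one point. It therefore contains two non-proportional matrices. Both commute with $f(0)$, so $f(0)$ is scalar.

Here all stabilizers are connected, so "generic" cannot be replaced by "every" in Theorem B.

**Example 2** ($G=S_3$). *No epimorphism $\eta:B\to F$ that is injective on $A$ satisfies $\eta(A)'\cap F=\eta(Z(A))$.*

Such an $\eta$ would be restriction to a transversal $Y$ with $C(Y)\subseteq\eta(A)$. The trace of an element of $A$ is constant on orbits, so $Y$ meets each orbit once. Thus $Y$ is a section. Since $\Lambda$ is finite, $u$ is constant, and $f=u$ gives a contradiction.

Example 2 has three sections, so it disproves [V1, Thm. 6.2]. The proof given there relies on [V1, Lemma 2.5], which asserts that $\mathcal G\to\Omega$ has local sections. In both examples there is none near $0\in\Omega$.

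## 4. Proof of Theorem A(1) and A(2)

Let $P=\mathcal G\times_XY$ and $m(g,y)=g^{-1}y$. Then $m:P\to\Omega$ is a continuous surjection. For a section it identifies $\Omega$ with $\mathcal H_s\backslash\mathcal G$.

The *induced algebra* $\operatorname{Ind}F_Y$ consists of the continuous families $\Phi(g,y)\in B(y)$ on $P$ such that
$$\Phi(hg,hy)=h\,\Phi(g,y)\qquad\text{for }(h,y)\in\mathcal H_Y.$$
The bundle $\mathcal G$ acts by right translation in $g$. For sections this is the definition in [V1].

**Part 1.** Put $Tb(g,y)=g\,b(g^{-1}y)$. This family is continuous by (1). The map $T:B\to\operatorname{Ind}F_Y$ is an equivariant \*-homomorphism, and it is isometric because $m$ is onto.

Let $\Phi\in\operatorname{Ind}F_Y$. The covariance condition makes $\xi(g^{-1}y)=g^{-1}\Phi(g,y)$ well defined. For every $b\in B$,
$$\|\xi(\cdot)-b(\cdot)\|\circ m=\|\Phi(\cdot)-Tb(\cdot)\|$$
is u.s.c. By descent $\xi$ is continuous. So $\xi\in B$ and $T\xi=\Phi$, and $T$ is an isomorphism.

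For $a\in A$ the function $\|a(\cdot)\|$ is constant on orbits, so $\eta_Y$ is isometric on $A$. If $f\in F_Y$ is $\mathcal H_Y$-invariant, apply the construction above to $\Phi(g,y)=f(y)$. It gives an element of $A$ that restricts to $f$. Hence $\eta_Y(A)=F_Y^{\mathcal H_Y}$.

The same argument applies to the $C(\Omega_x)$-algebra $B_x$ and a single point $y\in\Omega_x$. It shows that $B_x^{G_x}\to B(y)^{H_y}$ is onto. Thus $A(y)=B(y)^{H_y}$, and the statement about $A_Y$ follows by gluing.

**Part 2.** Put $D=\eta_Y(A)'\cap F_Y$. If $Y$ is good, then $D(y)=(A'\cap B)(y)$, and these fibres are invariant by §2.

Conversely, suppose that $hD(y)=D(hy)$ for $(h,y)\in\mathcal H_Y$. Then $E(g^{-1}y)=g^{-1}D(y)$ is a well-defined field commuting with the fibres of $A$. The function
$$\delta_b(m(g,y))=\inf_{f\in D}\|Tb(g,y)-f(y)\|$$
is an infimum of u.s.c. functions, so $\delta_b$ is u.s.c. by descent. Lemma 1 gives $D(y)\subseteq(A'\cap B)(y)$, and gluing gives $D=\eta_Y(A'\cap B)$.

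Now let $Y=s(X)$. The bundle $\mathcal H_s$ has a Haar system exactly when $\mathcal H_s\to X$ is open [R, Lemma 1.3]. One direction is the argument of §2. For the other, openness implies that any weak\* cluster point of the Haar measures of $H_{s(x_i)}$, as $x_i\to x$, is an invariant probability measure on $H_{s(x)}$.

The action of $\mathcal H_s$ on $F_s$ satisfies (1), because each $Tb$ is continuous. Given a Haar system, the averaging argument of §2 applied to $(F_s,\mathcal H_s)$ shows that the fibres of $D$ are invariant. ∎

**Remark.** Vasselli's other hypothesis also implies continuous isotropy. Let $\sigma$ be a local section, near $s(x)$, of the map $m(g)=g^{-1}s(p(g))$. Let $h\in H_{s(x)}$ and $x_i\to x$. Since $p$ is open, along a subnet there are $g_i\in G_{x_i}$ with $g_i\to h\sigma(s(x))$. The elements $g_i\sigma(m(g_i))^{-1}\in H_{s(x_i)}$ then converge to $h$.

## 5. Generic lifting of commutants

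In §§5 and 6, $B$ is separable. Hence $\Omega$ and $X$ are metrizable.

Let $\mathcal S$ be a set of transversals, with a topology in which $\{Y:Y\cap K=\emptyset\}$ is open for every closed $K\subseteq\Omega$. Both the Hausdorff metric topology and the uniform topology on sections have this property.

Call $\mathcal S$ **flexible** if, for every $Y\in\mathcal S$ and every neighbourhood $\mathcal U$ of $Y$, there is an open set $N\supseteq Y$ in $\Omega$ with the following property:

> For every $\omega\in N$ and every open $V\ni\omega$, some $Y'\in\mathcal U$ satisfies $Y'_{q(\omega)}\subseteq V$.

**Theorem 2.** Let $\mathcal S$ be flexible. Let $M\subseteq B$ be a C\*-subalgebra with $gM(\omega)=M(g\omega)$ for all $g,\omega$, for example $M=A$ or $M=B$. Then, for generic $Y\in\mathcal S$,
$$\eta_Y(M)'\cap F_Y=\eta_Y(M'\cap B).$$

For a bounded real function $\varphi$ on $\Omega$, let $\varphi^*(\omega)=\inf_{V\ni\omega}\sup_V\varphi$ be its u.s.c. envelope, where $V$ runs over open sets. The first step shows that a generic transversal detects this envelope using only countably many orbits.

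**Lemma 3.** Let $\mathcal S$ be flexible. Let $\varphi:\Omega\to\mathbb R$ be bounded and continuous on each $\Omega_x$. There is a countable set $Q\subseteq X$ such that, for generic $Y\in\mathcal S$,
$$\sup_Y\varphi^*=\sup_{Y\cap q^{-1}(Q)}\varphi.$$

*Proof.* For each rational $r$, choose a countable dense subset $L'_r$ of $L_r=\{\varphi>r\}$. Put $Q=q(\bigcup_rL_r')$ and
$$\mathcal O_r=\{Y\in\mathcal S:\ Y_x\subseteq L_r\text{ for some }x\in Q\}.$$
Each set $\Omega_x\setminus L_r$ is compact, so $\mathcal O_r$ is open.

Suppose that $\sup_Y\varphi^*>r$. We claim that $Y\in\overline{\mathcal O_r}$. Let $\mathcal U$ be a neighbourhood of $Y$, and take $N$ from the definition of flexibility. Since $Y$ meets $\overline{L_r}$, the set $N$ contains some $\omega\in L'_r$. Apply flexibility to $\omega$ and $V=\Omega\setminus(\Omega_{q(\omega)}\setminus L_r)$. This produces $Y'\in\mathcal U\cap\mathcal O_r$, which proves the claim.

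The boundary of an open set is nowhere dense, so a generic $Y$ lies in no $\partial\mathcal O_r$. For such $Y$, the inequality $\sup_Y\varphi^*>r$ implies $Y\in\mathcal O_r$. Since every $Y_x$ is nonempty, $\varphi>r$ somewhere on $Y\cap q^{-1}(Q)$. This proves "$\le$", and the reverse inequality is trivial. ∎

*Proof of Theorem 2.* Put $D_Y=\eta_Y(M)'\cap F_Y$. Call an invariant field $E$ *absorbing* if, for each fixed $x\in X$, a generic $Y$ satisfies
$$D_Y(y)\subseteq E(y)\quad\text{for all }y\in Y_x.\tag{3}$$
The exceptional meagre set may depend on $x$. The field $M(\omega)'\cap B(\omega)$ is absorbing.

*Step 1: there is a smallest absorbing field.* Let $E$ be the fibrewise intersection of all absorbing fields. It is invariant. Fix $x\in X$ and $\omega\in\Omega_x$. Since $B(\omega)$ is separable, the Lindelöf property gives countably many absorbing fields $E_k$ with $E(\omega)=\bigcap_kE_k(\omega)$. By invariance and transitivity, this equality holds at every point of $\Omega_x$. So (3) holds generically, and $E$ is absorbing.

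From now on $\delta_b$ refers to this field $E$. For $g\in G_x$ and $\omega\in\Omega_x$, invariance gives
$$\delta_b(g^{-1}\omega)=\operatorname{dist}\big(\alpha_g(b_x)(\omega),E(\omega)\big).$$
This is continuous in $g$, so $\delta_b$ is continuous on each $\Omega_x$.

*Step 2: a refinement of $E$.* The map $b\mapsto\delta_b^*(\omega)$ is a seminorm. It is dominated by $\|b(\omega)\|$, since $\|b(\cdot)\|$ is u.s.c. So it defines a continuous seminorm $\nu_\omega$ on $B(\omega)$. Put $\widetilde E(\omega)=\ker\nu_\omega$. As $\delta_b\le\delta_b^*$, we have $\widetilde E\subseteq E$. (This is the derived mapping of selection theory; compare [Br].)

We check that $\widetilde E$ is invariant. Let $g\in G_x$, $\omega\in\Omega_x$ and $b\in B$, and choose $b'\in B$ with $b'_x=\alpha_g(b_x)$. Take $\omega_i\to\omega$ with $\delta_b(\omega_i)\to\delta^*_b(\omega)$. Since $p$ is open, along a subnet there are $g_i\to g$ with $p(g_i)=q(\omega_i)$. By (1),
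$$\|g_i\,b(\omega_i)-b'(g_i\omega_i)\|\to0.$$
Invariance of $E$ then gives $\delta_{b'}(g_i\omega_i)\to\delta_b^*(\omega)$. Since $g_i\omega_i\to g\omega$, we obtain $\nu_{g\omega}(g\xi)\ge\nu_\omega(\xi)$ for all $\xi\in B(\omega)$. Applying this to $g^{-1}$ gives equality.

*Step 3: a generic $Y$ satisfies $D_Y(y)\subseteq\widetilde E(y)$ for all $y\in Y$ simultaneously.* Let $(b_k)$ be a dense sequence in $B$. Apply Lemma 3 to each $\delta_{b_k}$, and let $Q$ be the union of the resulting countable sets. A generic $Y$ satisfies the conclusion of Lemma 3 for every $k$, and satisfies (3) for every $x\in Q$. Fix such a $Y$.

Let $\eta_Y(b)\in D_Y$. By (3), $\delta_b=0$ on $Y\cap q^{-1}(Q)$. If $\|b-b_k\|<\varepsilon$, then $\delta_{b_k}\le\varepsilon$ on that set. Lemma 3 gives $\delta^*_{b_k}\le\varepsilon$ on all of $Y$, so $\delta_b^*\le2\varepsilon$ on $Y$. As $\varepsilon$ is arbitrary, $\delta_b^*=0$ on $Y$.

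*Step 4: conclusion.* By Steps 2 and 3, $\widetilde E$ is absorbing. So $\widetilde E=E$ by Step 1. The seminorm $\nu_\omega$ therefore vanishes on $E(\omega)$. Being dominated by the norm, it satisfies $\nu_\omega(\xi)\le\operatorname{dist}(\xi,E(\omega))$. Thus $\delta_b^*=\delta_b$, and every $\delta_b$ is u.s.c.

Since $E(\omega)$ commutes with $M(\omega)$, Lemma 1 gives $E(\omega)\subseteq(M'\cap B)(\omega)$. By Step 3 and gluing, $D_Y\subseteq\eta_Y(M'\cap B)$ for generic $Y$. The opposite inclusion always holds. ∎

## 6. Proofs of Theorem A(3) and Theorem B

### Theorem A(3)

The transversals form a closed subset of the compact metric space of nonempty closed subsets of $\Omega$. Fix a countable base of $\Omega$. A transversal $Y$ is a quasi-section exactly when, for every basic open set $V$,
$$Y\cap V=\emptyset\quad\text{or}\quad Y_x\subseteq V\text{ for some }x.\tag{4}$$
The first alternative is a closed condition on $Y$, and the second is open. So the quasi-sections form a nonempty $G_\delta$ set, which is Polish.

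Let $Y$ be a quasi-section. The set $\{x:\operatorname{diam}Y_x<1/n\}$ is open by compactness. It meets every nonempty open $U\subseteq X$: apply (4) to a small $V\subseteq q^{-1}(U)$ that meets $Y$. Hence $Y_x$ is a singleton on a dense $G_\delta$.

By Theorem 2, applied to $M=A$ and $M=B$, it remains to prove flexibility. Let $\varepsilon>0$. There is an open $N\supseteq Y$ such that every transversal contained in $N$ is at Hausdorff distance less than $\varepsilon$ from $Y$. Otherwise a limit of counterexamples would be a transversal properly contained in $Y$.

Let $\omega\in N$ and let $V\ni\omega$ be open. Choose an open $V_0\ni\omega$ with $\overline{V_0}\subseteq V\cap N$. Since $q$ is open, the set
$$\big(Y\setminus q^{-1}(q(V_0))\big)\cup\overline{V_0}$$
is closed. It is a transversal contained in $N$, and its fibre over $q(\omega)$ lies in $V$. Any quasi-section $Y'$ inside it has the required properties. ∎

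### Theorem B

If $\mathrm{ev}$ is open on $\Sigma\times X$, then $\Sigma$ is flexible: for open $\mathcal U$, take $N=\mathrm{ev}(\mathcal U\times X)$. Theorem 2 gives the first assertion. Since $\Sigma$ is Polish, the good sections are dense in it.

Note that $\mathrm{ev}$ fails to be open on $\Sigma\times X$ exactly when the following holds:

> **(N)** There are $s\in\Sigma$, a neighbourhood $\mathcal U$ of $s$ in $\Sigma$, and points $\omega_n\to\omega_0=s(x_0)$ such that no $t\in\mathcal U$ passes through any $\omega_n$, $n\geq 1$.

We use two cases of Michael's theorem [M2, Thm. 1.2], for an open continuous surjection $q:\Omega\to X$ of compact metric spaces.

* If $\dim X=0$, a continuous section passes through every point of $\Omega$.
* If $\dim X\le1$, a section exists provided the fibres are path connected and equi-locally path connected. The last condition means that every neighbourhood $U$ of a point contains a neighbourhood $V$ of it such that any two points of $V\cap\Omega_x$ can be joined in $U\cap\Omega_x$, for all $x$.

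*Case 1.* Sections exist by Michael's theorem. Let $s\in S$, and let $\omega$ satisfy $d(\omega,s(q(\omega)))<\varepsilon$. Take a section through $\omega$. Use it on a small clopen neighbourhood of $q(\omega)$, and use $s$ elsewhere. The result is a section through $\omega$ within $\varepsilon$ of $s$. So (N) is impossible.

*Case 2.* Suppose that (N) holds with $\Sigma=S$, and that $\mathcal U$ contains the $\varepsilon$-ball about $s$. Put $x_n=q(\omega_n)$ and write $\omega_n=g_ns(x_n)$. After passing to a subsequence, $g_n$ converges to an element of $H_{\omega_0}$, and $H_{s(x_n)}$ converges to some $K$. By (2), we may multiply $g_n$ on the right by elements of $H_{s(x_n)}$ so that $g_n\to h\in H_{\omega_0}^\circ$.

In a compact connected group, the arc component of the identity is dense [HM, Ch. 9]. So we can choose a path $\gamma$ in $H_{\omega_0}$ from $1$ to an element $h'$ close to $h$. Take $h'$ so close that, for large $n$, the element $u_n=g_nh'^{-1}$ moves every point of $\Omega$ by less than $\varepsilon/2$.

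The path $\gamma$ fixes $s(x_0)$. So there is a neighbourhood $U$ of $x_0$ with $d(\gamma(\tau)s(x),s(x))<\varepsilon/2$ for all $x\in U$ and all $\tau$. Let $\chi:X\to[0,1]$ be continuous, supported in $U$, and equal to $1$ near $x_0$. For large $n$, the section
$$t_n(x)=u_n\,\gamma(\chi(x))\,s(x)$$
lies in $\mathcal U$ and satisfies $t_n(x_n)=\omega_n$. This contradicts (N).

*The last assertion.* Orbits of a connected Lie group are path connected. Let $U$ be a neighbourhood of $\omega$. Choose a path-connected open $W\ni1$ and an open $V\ni\omega$ with $WH_\omega V\subseteq U$. By compactness we can shrink $V$ so that $gV\cap V\neq\emptyset$ implies $g\in WH_\omega$. The set $WH_\omega$ is path connected, so the fibres are equi-locally path connected. Michael's theorem gives a section. ∎

## 7. Proofs of Theorem C and Corollary D

Fix a bi-invariant metric $d$ on $G$, and let $W_r$ be the open $r$-ball about $1$. Call a subset of $S$ *thin* if it has the form
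$$\Theta=\{t\in S:\ t(x_0)\in W_r\omega_0,\quad t(x_n)\notin W_r\omega_n\text{ for all }n\ge1\},$$
where $r>0$, $\omega_n\to\omega_0$, and $x_n=q(\omega_n)$ for $n\geq0$. The group $G$ acts continuously on $S$ and permutes the thin sets.

**Lemma 4.** For any collection of thin sets, there is a type I system over $\Omega$ with $A'\cap B=Z(B)$ for which no section in their union is good. It is separable if the collection is countable.

*Proof.* First fix one thin set $\Theta$. For $n\ge1$ define $\varphi_n\in C(\Omega_{x_n})$ by
$$\varphi_n(g\omega_n)=\max\{0,\ 1-d(g,H_{\omega_n})/r\}.$$
This function vanishes outside $W_r\omega_n$, and $\|g\cdot\varphi_n-\varphi_n\|\le d(g,1)/r$.

Let $L\subseteq\prod_{n\geq1}C(\Omega_{x_n})$ be the C\*-algebra generated by the image of $C(\Omega)$ and the translates of $\varphi=(\varphi_n)$. It is separable, and $G$ acts on it continuously. Let $\mathbb K$ be the compact operators on $\ell^2$, with trivial action, and let $e\in\mathbb K$ be a rank-one projection. Inside $\prod_nC(\Omega_{x_n},\mathbb K)$ put
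$$J_0=\bigoplus_nC(\Omega_{x_n},\mathbb K),\qquad J_\Theta=Le+J_0 .$$
Then $J_\Theta$ is a separable $C(\Omega)$-algebra with a compatible continuous $G$-action. It is type I, because $J_\Theta/J_0$ is commutative. Its fixed-point algebra contains the constant functions in each summand of $J_0$. Since $\mathbb K$ has zero centre,
$$(J_\Theta^G)'\cap J_\Theta=0.\tag{5}$$

Let $t\in\Theta$ and $I_t=C_0(\Omega\setminus t(X))J_\Theta$. We claim that $\varphi e$ gives a nonzero central element of $J_\Theta/I_t$.

To see that it is central, note that $[\varphi e,J_\Theta]\subseteq\varphi J_0$. The function $\varphi_n$ vanishes at $t(x_n)$, which is the only point of $t(X)\cap\Omega_{x_n}$. Hence $\varphi J_0\subseteq I_t$.

To see that it is nonzero, write $t(x_0)=w\omega_0$ with $w\in W_r$. Since $w\omega_n\to t(x_0)$, every $j\in I_t$ satisfies $\|j_n(w\omega_n)\|\to0$. But $\varphi_n(w\omega_n)\ge1-d(w,1)/r>0$. So $\varphi e\notin I_t$, and the claim follows.

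Now let $J$ be the $c_0$-direct sum of the algebras $J_\Theta$ over the collection. Let $B$ be its unitization over $C(\Omega)$, that is,
$$B=\{(c,c+j):c\in C(\Omega),\ j\in J\}\subseteq C(\Omega)\oplus M(J),$$
where $M(J)$ is the multiplier algebra. By (5), $A'\cap B=Z(B)=C(\Omega)$.

For any section $t$, the algebra $F_t$ is the vector space direct sum of $\eta_t(C(\Omega))$ and $J/C_0(\Omega\setminus t(X))J$. If $t$ lies in one of the given thin sets, the second summand contains a nonzero central element of $F_t$. So $t$ is not good. ∎

### Proof of Theorem C

Let $O$ be the union of all open subsets of $S$ that can be covered by countably many thin sets. By the Lindelöf property, $O$ itself has such a cover. Put $S_*=S\setminus O$. This set is closed and $G$-invariant. Lemma 4 gives a separable type I system $B_*$, with relative commutant equal to its centre, whose good sections all lie in $S_*$.

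Suppose that (N) holds for $\Sigma=S_*$. Choose $r>0$ and an open neighbourhood $\mathcal U'$ of $s$ in $S$ such that
$$W_r(\mathcal U'\cap S_*)\subseteq\mathcal U,\qquad t(x_0)\in W_r\omega_0\quad\text{for all }t\in\mathcal U'.$$
The second condition can be met because $W_r\omega_0$ is open in the orbit of $\omega_0$.

If some $t\in\mathcal U'\cap S_*$ passed through $w\omega_n$, with $w\in W_r$ and $n\geq1$, then $w^{-1}t\in\mathcal U$ would pass through $\omega_n$. So $\mathcal U'\cap S_*$ lies in a thin set. Then $\mathcal U'$ is covered by countably many thin sets, which contradicts $s\notin O$. Hence $\mathrm{ev}$ is open on $S_*\times X$.

Let $\Sigma$ be any closed set for which $\mathrm{ev}$ is open on $\Sigma\times X$. By Theorem B, the sections that are good for $B_*$ are dense in $\Sigma$. So $\Sigma\subseteq S_*$, and $S_*$ is the largest such set. Statements 1 and 2 now follow from Theorem B and the system $B_*$.

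For statement 3, one direction is Theorem A(2). Conversely, suppose that $\mathcal H_s\to X$ is not open. Then there are $x_n\to x_0$, $h\in H_{s(x_0)}$ and $r>0$ with $H_{s(x_n)}\cap W_rh=\emptyset$ for all $n\ge1$. So $s$ lies in the thin set defined by $r$ and $\omega_n=hs(x_n)$, and Lemma 4 applies.

The systems produced by Lemma 4 are minimal, which gives the final assertion. ∎

### Proof of Corollary D

Fix $\omega\in\Omega$, put $H=H_\omega$, and let $V$ be the slice representation. By the slice theorem [Bre], an invariant neighbourhood of $\omega$ has the form $G\times_HV$.

Suppose that all $H$-orbits in $V$ are connected. Then the stabilizer in $H$ of each vector meets every component of $H$. If $\omega_n\to\omega$, the groups $H_{\omega_n}$ are conjugates of such stabilizers by elements tending to $1$. So (2) holds at $\omega$. If this is so for all $\omega$, Theorem B provides good sections.

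Suppose instead that some orbit $Hv$ is disconnected. We show that $S_*=\emptyset$. Assume that $s\in S_*$. After translating $s$, we may assume that it passes through $\omega$. A local section of $G\to G/H$ gives an open neighbourhood $N\cong U\times V$ of $\omega=(u_0,0)$, in which the $G$-orbits cut out the sets $U\times Hw$. Put $x_\tau=q(u_0,\tau v)$, and choose $\tau_0>0$ with $s(x_\tau)\in N$ for $0\le\tau\le\tau_0$.

For every section $t$ close to $s$, we also have $t(x_\tau)\in N$ on this interval. The $V$-coordinate of $t(x_\tau)$, divided by $\tau$, is a continuous map $(0,\tau_0]\to Hv$. It stays in one component of $Hv$. Evaluating at $\tau_0$ shows that, for $t$ close enough to $s$, this is the same component as for $s$.

Take $v'$ in another component. The points $(u_0,\tau v')$ tend to $\omega$ as $\tau\to0$, and for $0<\tau\le\tau_0$ no such $t$ passes through them. So (N) holds for $S_*$, a contradiction. Theorem C(1) completes the proof. ∎

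### Separability is necessary

Let $G=\{\pm1\}$ act on $\Omega=\{0\}\cup\{\pm1/n:n\ge1\}$. Here $X$ is totally disconnected, and every quasi-section is a section. No section has continuous isotropy, so each one lies in a thin set. Lemma 4, applied to all thin sets at once, gives a nonseparable minimal system with no good quasi-section.
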